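# Switched macromux: provable fusion thresholds beyond the code-capacity limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** With 6-ring resource states, macromux reaches simulated thresholds of 5.9% for flips and 50% for erasures of fusion outcomes. We prove higher thresholds using the same resource states, fusions and error model. Our scheme tolerates 7.5% flips together with 37% erasures. Without flips it tolerates any erasure rate below $1/\sqrt2\approx70.7\%$, well past the code-capacity limit of 50%. The flip threshold rises to at least 12.5% with 24-qubit resource states, and to at least 18.5% with larger constant-size states. Conversely, no protocol in this model tolerates 25% flips or 75% erasures. The overhead is independent of the code distance, although it is very large.

## I. Introduction

The threshold of a fault-tolerant architecture fixes how noisy its components may be. In fusion-based quantum computation [1] the components are small entangled resource states and Bell measurements, called fusions. The standard benchmark flips or erases each fusion outcome independently. The network built from six-qubit "6-ring" states tolerates about 1% flips or 12% erasures.

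Birchall et al. [2] raised these numbers with *macromux*, which prepares several copies of each constant-size piece ("brick") of the network and selects the good ones. As the brick size and the number of copies grow, their thresholds approach 5.9% and 50%. To our knowledge these remain the highest thresholds reported for small resource states in this model. Concurrent and later work on scalable postselection [3,4] concerns logical error rates and overheads under circuit noise.

Two effects limit macromux. First, the final fusions between bricks cannot be retried, and they are decoded like the qubits of a two-dimensional code. This caps the thresholds at the code-capacity values of about 11% and 50%. Second, undetected error strings inside a brick add correlated noise, which lowers the flip threshold further.

In this paper we address both effects with *switched macromux*. We shape and purify the bricks until their residual errors are weak and independent. We then give each connection between bricks many attempts, and select a successful attempt afterwards. The selection is made by *switches*: encoded qubits that are read in the $X$ or $Z$ basis according to how their physical qubits are paired for fusion.

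**Thresholds.** Each entry below refers to one type of noise acting alone. Mixed noise is treated in Sec. IV A.

| Scheme | Resource state | Flips | Erasures |
|---|---|---|---|
| Plain network [1], simulated | 6-ring | 1.07% | 11.98% |
| Macromux limit [2], simulated | 6-ring | 5.9% | 50% |
| Theorem 1 | 6-ring | **≥ 7.5%** | **≥ 70.7%** |
| Theorem 2(a) | 24 qubits | ≥ 12.5% | ≥ 70.7% |
| Theorem 2(b) | constant size | ≥ 18.5% | ≥ 70.7% |
| Any protocol (Theorem 3) | any | ≤ 25% | ≤ 75% |

**Relation to earlier work.** Preparing an encoded state by postselection and then decoding it to leave only local noise is Knill's idea [5]. It was analyzed rigorously for circuit noise in Ref. [6], and measurement-based purification was studied in Ref. [7]. Our pattern for extracting a qubit from a surface code adapts that of Raussendorf, Bravyi and Harrington [8]. The analysis uses the known mapping of full postselection to a clean Ising model [9] and Fisher's path bound [10].

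Attempting several fusions and measuring away the unsuccessful ones is familiar from loss-tolerant photonics [11–14]. Those schemes can pass the limit of 50% erasure per fusion by using single-qubit measurements, which are lost less often than fusions. Ref. [15] surveys such limits, including a gain from the partial information left by lossy optical fusions. The present model offers neither resource. Our contributions are the switch, which passes that limit with fusions alone, and the proof that the required states can be made from 6-rings at 7.5% noise.

## II. Background: Fusion-based quantum computation

**Error model.** A fusion destructively measures $XX$ and $ZZ$ on two qubits. Each outcome is independently erased with probability $p_E$, and otherwise flipped with probability $p_P$. As in Ref. [2], resource states, routing, storage and classical processing are noiseless. Qubits may be discarded, and Pauli corrections are tracked classically. We assume no gates and no single-qubit measurements.

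We say that $(p_P,p_E)$ is *tolerated* if there are memories of distance $d$ whose logical error decays exponentially in $d$, at a cost that exceeds that of the plain 6-ring network by a factor independent of $d$.

**Resource states.** For a connected graph $H$, let $|H\rangle$ have one qubit per edge. It is stabilized by $X$ on the edges at each vertex and by $Z$ on each cycle. For planar $H$ this is a surface-code state on a sphere.

Call a point of $\mathbb Z^3$ even or odd according to its coordinate sum. The 6-ring has a qubit on each face of a unit cube. It is stabilized by $X$ on the three faces at each even corner and by $Z$ on the three faces at each odd corner [2,16]. Identifying each face with its even diagonal shows that the 6-ring is $|K_4\rangle$.

**Odds.** An error of probability $p$ has *odds* $p/(1-p)$. The sum modulo two of independent errors with odds $x$ and $x'$ has odds
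$$x\oplus x'=\frac{x+x'}{1+xx'}.$$
We write $t=p_P/(1-p_P)$, and $h$ for the binary entropy.

**Postselected preparation.** A *check* is a product of outcomes whose value is fixed in the absence of errors. A CSS state can be *prepared at odds $y$* if, for every $\delta>0$, there is a finite network with a pass/fail test such that:

1. the test passes with positive probability;
2. on passing, the output is the desired state up to a Pauli error;
3. modulo stabilizers, this error is within total variation distance $\delta$ of independent $X$ and $Z$ errors of odds $y$ on every qubit.

Independent noise can always be increased by randomizing outcomes or the Pauli frame, so odds *at most* $y$ suffice. A fixed postselected network fed with such states may be analyzed as if their errors were exactly independent, because its pass probability is a positive constant while $\delta$ is arbitrary.

## III. Switched macromux

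The protocol has four ingredients: (i) funnels, which extract independent qubits from a large brick, (ii) purification, (iii) switches, and (iv) an encoded fusion built from switches. During state preparation, any erasure or violated check counts as a failure.

### A. Funnels

We first emulate single-qubit measurements. Label the vertices of $K_4$ by $1,\dots,4$. Fuse edge $13$ with $23$, and edge $14$ with $24$. Both $ZZ$ outcomes equal the value of $Z_{12}$, and both $XX$ outcomes equal the value of $X_{34}$. Requiring agreement leaves $|0\rangle|+\rangle$, each with error odds $t^2$. Fusing a qubit with the appropriate ancilla measures it in $Z$ or $X$ with error odds
$$\tau=t\oplus t^2. \tag{1}$$

Now fuse a large box of 6-rings along all interior faces. Divide its surface into regions measured in $Z$ and regions measured in $X$, leaving one qubit unmeasured wherever four regions meet. We call such a point a *funnel*.

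**Lemma 1.** *Let $p_P\le7.5\%$ and $p_E<1$. If $H$ is a connected plane graph, and both $H$ and its dual are simple, then $|H\rangle$ can be prepared from 6-rings at odds $0.23$.*

Appendix A shows that distant funnels have independent errors. Appendix B bounds their strength.

### B. Purification

View $|K_4\rangle$ as an encoder from edge $12$ into the other five edges. This gives the $[[5,1,2]]$ *bridge code*. Encoding an edge of $|H\rangle$ replaces that edge by a copy of $K_4$ minus an edge.

Suppose the five qubits have independent $Z$ errors of odds $x$. The undetected patterns are the subgraphs with even degree at vertices $3$ and $4$. The cycles, of total weight $1+2x^3+x^4$, are harmless. The paths from $1$ to $2$, of total weight $2x^2+2x^3$, are logical errors. Conditional on passing, the logical odds are therefore
$$W(x)=\frac{2x^2+2x^3}{1+2x^3+x^4}=\frac{2x^2}{1-x+x^2+x^3}. \tag{2}$$
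The same holds for $X$ errors, since $K_4$ is self-dual.

The function $W$ is increasing on $[0,1]$, because $W'$ has the sign of $2-x-x^3$. For $x=t\oplus y<1$, rearranging gives
$$W(t\oplus y)<y\iff x(1-2x-x^2)-t(1+x^2)>0. \tag{3}$$
Setting $t=0$ shows that the iterates $W^k(x)$ tend to zero whenever $x<\sqrt2-1$.

We use the bridge code in two ways, on blocks whose errors have odds $y$.

- **Decoding.** Fuse a block with five qubits of a fresh 6-ring. On passing, the sixth qubit carries the logical state with odds $\Phi(y)=W(t\oplus y)$.
- **Tested fusion.** Fuse two blocks of the $k$-fold concatenated code transversally. On passing, each logical outcome is wrong with odds $W^k(t\oplus y\oplus y)$.

**Lemma 2.** *Let $p_P\le7.5\%$ and $p_E<1$. If $0<y\le0.025$ and $\Phi(y)<y$, then every CSS state can be prepared from 6-rings at odds $y$.*

*Proof.* At $p_P=7.5\%$ we have $t=3/37$ and $t\oplus0.23=0.3053\ldots$. The two terms in (3) are then $0.0903\ldots$ and $0.0886\ldots$, so $\Phi(0.23)<0.23$. By monotonicity this also holds for smaller $t$.

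The polynomial in (3) is concave for $x\ge0$. Hence $\Phi(y')<y'$ on the whole compact interval $[y,0.23]$, and $\Phi^n(0.23)\le y$ for some finite $n$.

Let $H_k$ be obtained from $K_4$ by encoding every edge $k$ times. It is planar and simple, and its dual has the same form. Prepare $|H_{k+n}\rangle$ by Lemma 1 and decode $n$ levels. This prepares $|H_k\rangle$, the $k$-fold encoded 6-ring, at odds $y$.

Every CSS state is the output of a finite network of 6-rings and *ideal* fusions. To see this, note that measuring an edge in $X$ deletes it and measuring it in $Z$ contracts it. So $K_4$ yields the triangle and its dual, which are the three-qubit GHZ states in the two bases. One of each implements a teleported CNOT, and CNOTs acting on $|0\rangle$ and $|+\rangle$ generate all CSS states.

Run this network with $|H_k\rangle$ in place of each 6-ring and a tested fusion in place of each fusion. Since $t\oplus y\oplus y<0.14<\sqrt2-1$, the conditional probability of any wrong logical outcome vanishes as $k\to\infty$. Finally, decode each output block. These blocks have independent errors, so the outputs have independent errors of odds $\Phi^k(y)\le y$. ∎

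### C. Switches

Consider the four-qubit Shor code, with stabilizers $X_1X_2X_3X_4$, $Z_1Z_2$ and $Z_3Z_4$. On the code space,
$$\bar X=X_1X_2=X_3X_4,\qquad \bar Z=Z_1Z_3=Z_2Z_4. \tag{4}$$
Fusing the pairs $(1,2)$ and $(3,4)$ reads $\bar X$ twice. Fusing $(1,3)$ and $(2,4)$ reads $\bar Z$ twice. The basis is thus chosen by routing alone, and in either basis the erasure rate falls from $p_E$ to $p_E^2$.

Suppose the qubits have errors of odds $y$, and let $r$ be the probability whose odds are $t\oplus y\oplus y$. The two readings use disjoint qubits. Each is independently erased with probability $p_E$ and otherwise flipped with probability $r$. Together they form a symmetric binary-input channel of capacity
$$C(p_E,r)=(1-p_E)^2\big[1+h(2r(1-r))-2h(r)\big]+2p_E(1-p_E)\big[1-h(r)\big]. \tag{5}$$

**Lemma 3.** *If $C(p_E,r)>1/2$, then for every $\delta>0$ there is a CSS code with one logical qubit, called a switch, with the following property. Given a block with errors of odds $y$, one round of fusions inside the block reads either logical $X$ or logical $Z$, as chosen at that time, with error at most $\delta$.*

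*Proof.* For odd $n$, choose uniformly random nested subspaces $A\subset B\subset\mathbb F_2^n$ of dimensions $(n-1)/2$ and $(n+1)/2$. Take the CSS code whose basis states are the uniform superpositions over the two cosets of $A$ in $B$. Encode each of its qubits as in (4).

Reading all the inner $\bar Z$ operators gives a word of $B$, and reading all the inner $\bar X$ operators gives a word of $A^\perp$. In each case the word determines the logical outcome, and it is received through $n$ independent uses of the channel above.

Each of $B$ and $A^\perp$ is a uniformly random linear code of rate $(n+1)/2n$. Random linear codes achieve the capacity of a symmetric binary-input channel [17]. So the expected sum of the two decoding error probabilities tends to zero, and some pair $A\subset B$ works for both bases. We decode by syndrome, so that failure depends only on the noise. ∎

### D. Switched fusions

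**Lemma 4.** *Suppose $C(p_E,r)>1/2$ and $t\oplus y\oplus y<\sqrt2-1$. For every $\delta>0$ there is a CSS code $Q$ with one logical qubit such that two rounds of fusions perform a logical Bell measurement on two blocks with errors of odds $y$. The outcomes are never erased, and they are wrong with probability at most $\delta$.*

*Proof.* Start with $2m$ qubits $c_i,s_i$ and stabilizers
$$X_{c_i}X_{s_i},\qquad Z_{c_i}Z_{s_i}Z_{c_1}Z_{s_1}.$$
The logical operators are $X_Q=\prod_iX_{s_i}$ and $Z_Q=Z_{c_i}Z_{s_i}$ for any $i$. Encode each $c_i$ in the $k$-fold bridge code and each $s_i$ in a switch of error $\delta'$. This defines $Q$. Primes on qubits refer to the second block.

In the first round, perform a tested fusion on every pair $c_i,c_i'$. These pass independently, each with some probability $\pi_k>0$. Let $\ell$ be the first index that passes, or $\ell=1$ if none does.

In the second round, read $s_\ell$ and $s'_\ell$ in $Z$, and all other switches in $X$. On the code space,
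$$X_QX_{Q'}=(X_{c_\ell}X_{c'_\ell})\prod_{i\ne\ell}X_{s_i}X_{s'_i},\qquad Z_QZ_{Q'}=(Z_{c_\ell}Z_{c'_\ell})\,Z_{s_\ell}Z_{s'_\ell}. \tag{6}$$
No outcome from an unselected attempt appears.

Fix the noise realization. It alone determines $\ell$, since the tests use only checks and erasure flags. All qubits are measured, and by (6) the true outcomes determine both logical parities. Each branch of the measurement, restricted to the four-dimensional code space, is therefore proportional to a projection onto a logical Bell state. Whether the reported parities are wrong depends only on the noise. This happens with probability at most
$$2W^k(t\oplus y\oplus y)+(1-\pi_k)^m+2m\delta'.$$
Choose $k$, then $m$, then $\delta'$, to make each term at most $\delta/3$. ∎

### E. Overheads: Macromux parameter

The final brick is a 6-ring with each qubit encoded in $Q$. It is a CSS state, so Lemma 2 prepares it with some pass probability $P_0>0$. We make $M$ copies and use one that passes, or an arbitrary copy if none does. The latter has probability $(1-P_0)^M$. The chosen bricks are joined by switched fusions in the pattern of the ordinary 6-ring network. Neither the brick nor $M$ depends on the size of that network.

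## IV. Results

### A. Thresholds with 6-ring resource states

**Theorem 1.** *Let $p_P\le7.5\%$, and let $0<y\le0.025$ satisfy $W(t\oplus y)<y$. Let $r$ be the probability with odds $t\oplus y\oplus y$. If $C(p_E,r)>1/2$, then $(p_P,p_E)$ is tolerated with 6-ring resource states.*

*Proof.* Fix $\delta>0$ and take $Q$ from Lemma 4. By Lemma 2, with $M$ large, the errors on each brick can be coupled to independent errors of odds $y$ so that the two differ with probability at most $\delta$. These couplings are independent between bricks. Even a failed brick is correct up to a Pauli error, which can only flip outcomes.

Each switched fusion is then wrong with probability at most $3\delta$, and switched fusions on disjoint pairs of bricks are independent. A fusion shares a brick with at most ten others. Any $N$ given fusions are therefore all wrong with probability at most $(3\delta)^{N/11}$.

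The syndrome graphs of the 6-ring network have degree 12. Minimum-weight matching fails only if some self-avoiding path or cycle of length $n\ge d$ has at least half its edges wrong [18]. The failure probability is thus at most
$$\mathrm{poly}(d)\sum_{n\ge d}\big[22\,(3\delta)^{1/22}\big]^n,$$
which decays exponentially in $d$ for a small enough constant $\delta$. ∎

For $p_P=0$ we can take $y\to0$, and then $C\to1-p_E^2$. Hence **every $p_E<1/\sqrt2$ is tolerated**. Substitution into (2) and (5) gives the following tolerated pairs.

| $p_P$ | $p_E$ | $y$ | $W(t\oplus y)$ | $r$ | $C$ |
|---|---|---|---|---|---|
| 2.5% | 63% | 0.002 | < 0.0016 | < 0.029 | > 0.505 |
| 5% | 54% | 0.008 | < 0.0078 | < 0.065 | > 0.502 |
| **7.5%** | **37%** | 0.025 | < 0.0248 | < 0.116 | > 0.501 |

The flip threshold improves even without feedforward in the final fusions. Take $Q$ to be the random outer code of Lemma 3 alone, and fuse transversally. The same coding argument applies when $(1-p_E)(1-h(r))>1/2$. This holds at $p_P=7.2\%$ and $p_E=0$, where $y=0.022$ gives $W(t\oplus y)<0.0217$ and $r<0.109$.

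### B. Thresholds with larger resource states

**Theorem 2.** *(a) With 6-rings whose qubits are encoded as in (4), the point $(12.5\%,0)$ is tolerated, as is $(0,p_E)$ for every $p_E<1/\sqrt2$.*

*(b) With suitable constant-size CSS resource states, every pair with $p_P\le1/2$ and $C(p_E,p_P)>1/2$ is tolerated. This includes $(18.5\%,0)$.*

*Proof.* (a) Fuse four-qubit blocks transversally and postselect on their three checks. The logical $XX$ and $ZZ$ outcomes have independent errors of odds $(t\oplus t)^2$ and $t^2\oplus t^2$. At $t=1/7$ both are at most $0.0784<3/37$.

Lemma 2 therefore applies at the encoded level with $y=0.025$. Each output is a four-qubit block with only logical errors. Use these blocks directly as the inner code of the switches. The two readings agree with probability $25/32$. Given agreement, they are wrong with odds $\frac1{49}\oplus\frac1{40}$, that is, with probability below $0.044$. The capacity exceeds
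$$\tfrac{25}{32}\,[1-h(0.044)]>0.57.$$
The tested fusions in Lemma 4 see odds below $0.14$, so the remaining steps are unchanged. At $p_P=0$, taking $y\to0$ again gives capacity $1-p_E^2$.

(b) Use the final brick itself as the resource state, so that $y=0$ and $r=p_P$. Since $C(0,1/4)<1/2$, the hypothesis implies $t<1/3<\sqrt2-1$, and Lemma 4 applies. Finally, $C(0,0.185)>0.501$. ∎

### C. Threshold limits

A memory must eventually move its logical qubit onto fresh qubits. The following bound adapts the no-cloning argument of Ref. [11] to that task.

**Theorem 3.** *Let $1/4\le p_P\le1/2$ or $p_E\ge3/4$. Encode a qubit noiselessly into any register, and run any adaptive fusion protocol with arbitrary resource states. No decoder acting on the classical record and on qubits outside the original register recovers the qubit with average fidelity above $5/6$.*

*Proof.* Extra noise can be added classically, so it suffices to treat $(1/4,0)$ and $(0,3/4)$. In both cases a noisy fusion equals a channel $\mathcal N$ on each of its qubits, followed by an ideal fusion. We show that $\mathcal N$ is *two-extendible*: some channel with two outputs has both marginals equal to $\mathcal N$.

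For flips, let $\mathcal N$ apply independent $X$ and $Z$ errors with probability $q=\sin^2(\pi/8)$, so that $2q(1-q)=1/4$. Cerf's cloner [19] jointly realizes any two Pauli channels whose error amplitudes are related by a Fourier transform. The vector $(\cos\frac\pi8,\sin\frac\pi8)$ is fixed by the Hadamard matrix, so both channels can be $\mathcal N$.

For erasures, let $\mathcal N$ completely dephase in each of the $X$ and $Z$ bases, independently with probability $1/2$, and flag what it did. An outcome is reported erased if either qubit was dephased in the conjugate basis, which has probability $3/4$. To extend $\mathcal N$, choose uniformly among four actions, with the corresponding flags:

- give the qubit to the first output and a maximally mixed state to the second;
- do the reverse;
- measure $X$ and give the resulting eigenstate to both;
- measure $Z$ and give the resulting eigenstate to both.

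The channel $\mathcal N$ does not depend on a qubit's fusion partner. We may therefore apply it to the whole input register at the start. Replace it by its extension, and run an independent copy of the remaining protocol on each output. The result is a qubit cloner in which both clones have the fidelity of the memory. That fidelity is at most $5/6$ [20]. ∎

## V. Discussion

Code capacity does not limit fusion-based fault tolerance once fusion partners can depend on earlier outcomes. With 6-rings, the optimal erasure threshold now lies between 70.7% and 75%. The optimal flip threshold is much less tightly determined. Our value of 7.5% is set by the path estimate in Appendix B, and we do not expect it to be optimal.

These results are to be compared with the large-brick, many-copy limit of Ref. [2]. Our bricks are large and their pass probabilities are tiny, so we claim no improvement on the low-overhead results of that work. We also rely, as it does, on noiseless storage and routing.

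The four-qubit switch, however, is small and needs only a choice between two pairings. It would be useful to know how much it helps at modest $M$, and how it performs under linear-optical fusion failure.

## Appendix A: Independence of funnels

We prove Lemma 1 up to a numerical bound, which is given in Appendix B. By adding noise we may assume
$$t=3/37,\qquad \tau=111/1267<0.08761.$$
In particular, $\theta=11\tau<1$.

**Layout.** Let the top of the box be the plane $z=0$, with $z$ measuring depth. Use horizontal coordinates $a=(x_1+x_2)/2$ and $b=(x_1-x_2)/2$. The even points of the top form the lattice $\mathbb Z^2$, whose edges are the even diagonals of the top faces.

The medial graph of $H$ is planar and 4-regular, so it has a drawing made of segments parallel to the $a$ and $b$ axes [21]. It defines a $Z$-region for each vertex of $H$ and an $X$-region for each face. Four regions meet at a crossing for each edge of $H$.

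Magnify this drawing by a large fixed multiple of an integer $\rho$. Place it on top of a box whose sides are also large multiples of $\rho$, letting the outer region cover the other five sides. Centre each crossing on a face whose even diagonal is parallel to the $a$ axis. These faces are the outputs. Measure every other surface face in the basis of the region containing its centre.

Near a crossing, translated to $(\frac12,0)$ and reflected if necessary, break ties by the rule
$$\begin{aligned}Z\text{-regions:}&\quad\{a<\tfrac12,\ b\le0\},\quad\{a>\tfrac12,\ b\ge0\},\\ X\text{-regions:}&\quad\{a\ge\tfrac12,\ b<0\},\quad\{a\le\tfrac12,\ b>0\}.\end{aligned}\tag{A1}$$
Elsewhere break ties arbitrarily.

A quarter turn about the crossing exchanges even with odd, and $X$-regions with $Z$-regions. It therefore suffices to treat flips of $X$-type outcomes. The other sector is independent, and obeys the same analysis with $H$ replaced by its dual.

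**Checks and residual errors.** Let $\Gamma$ be the graph on the even points whose edges are the even diagonals of fused faces and of $X$-measured faces. These have flip odds $w_e=t$ and $w_e=\tau$ respectively. Degrees in $\Gamma$ are at most 12.

For a vertex $v$ of $H$, define the *terminal* $U_v$ to be the set of even corners of faces in its region. Call all other even points *free*. Near a crossing the two terminals are
$$L=\{a\le0,\ b\le0\},\qquad R=\{a\ge1,\ b\ge0\},\qquad z=0. \tag{A2}$$
The only diagonal joining them is the output, which is not an edge of $\Gamma$.

The product of outcomes at a free point is a check, and we postselect on all these checks. Next, multiply the resource-state stabilizers at all points of $U_v$. This gives $X$ on every face whose even diagonal has exactly one end in $U_v$, and no such face is measured in $Z$. So $X$ on the outputs at $v$ stabilizes the final state, with sign equal to the product of outcomes on the edges of $\Gamma$ leaving $U_v$. Together with the dual statement, this shows that the output is $|H\rangle$ up to a Pauli operator.

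An accepted set $E$ of flips has even degree at every free point. Its effect is specified by the set $S$ of terminals left by an odd number of its edges. Let $\mathcal Z(S)$ be the sum of $\prod_{e\in E}w_e$ over such sets. The distribution of $S$ is proportional to $\mathcal Z(S)$, and its Fourier transform is proportional to
$$\Xi(\sigma)=\sum_S\mathcal Z(S)\prod_{v\in S}\sigma_v=\mathbb E_\xi\prod_{e=xx'}(1+w_e\xi_x\xi_{x'}). \tag{A3}$$
Here $\xi_x=\sigma_v\in\{\pm1\}$ on $U_v$, and $\xi_x$ is uniform in $\{\pm1\}$ at free points. This is an Ising partition function in which the terminals act as external fields.

**Decay of influence.** Weitz's theorem [22] equates the marginal of an Ising spin with the root marginal on its tree of self-avoiding walks. Couplings and fields are inherited, and certain leaves are pinned in a way that does not depend on the fields.

The tree has at most $12\cdot11^{\rho-1}$ vertices at depth $\rho$. The message along an edge, $f\mapsto\operatorname{artanh}(w_e\tanh f)$, is bounded and $\tau$-Lipschitz. Changing the fields at distance at least $\rho$ from a spin therefore changes its mean by $O(\theta^\rho)$.

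**Factorization.** Distinct $Z$-regions touch only at crossings. For a large enough magnification constant, every ball of radius $2\rho$ in $\Gamma$ therefore meets at most two terminals. If it meets two, it lies in the neighbourhood (A1) of the unique crossing between them.

Edges inside a terminal contribute a constant factor to $\Xi$. Insert the $O(\rho^2)$ edges between terminals and free points one at a time. An edge from $U_v$ to $x$ adds
$$\log\big(1+w_e\sigma_v\langle\xi_x\rangle\big)$$
to $\log\Xi$, where the mean is taken before the insertion.

In this mean, drop all terminal edges farther than $\rho$ from $x$, at a cost $O(\theta^\rho)$. The resulting term depends on at most two terminal spins and is invariant under flipping both. It is thus a constant plus a multiple of $\sigma_u\sigma_v$ for an edge $uv$ of $H$. Summing,
$$\log\Xi(\sigma)=\text{const}+\sum_{uv\in H}J_{uv}\sigma_u\sigma_v+O(\rho^2\theta^\rho). \tag{A4}$$

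To bound $J_{uv}$, delete all terminals except $U_u$ and $U_v$, and repeat the argument in the same order. The terms contributing to $J_{uv}$ are unchanged. Writing $\mathcal Z'$ for the sums in this reduced model, we obtain
$$\tanh J_{uv}=\mathcal Z'(\{u,v\})/\mathcal Z'(\emptyset)+o(1).$$

Every set counted in the numerator contains a self-avoiding path from $U_u$ to $U_v$ through free points. Removing that path leaves a set counted in the denominator. The ratio is therefore at most the total weight of such paths [10]. Paths longer than $\rho$ contribute $O(\rho^2\theta^\rho)$, and shorter ones lie near the crossing. Hence
$$-o(1)\le\tanh J_{uv}\le T+o(1),$$
where $T$ is the path sum from $L$ to $R$ in the infinite half-space.

Independent errors of odds $y_{uv}$ on the outputs have Fourier transform proportional to $\prod_{uv}(1+y_{uv}\sigma_u\sigma_v)$. Since $H$ is fixed, (A4) shows that as $\rho\to\infty$ the errors become arbitrarily close in total variation to independent errors of odds at most $T$. It remains to prove $T<0.23$.

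## Appendix B: Evaluating the path sum

In the half-space, an even point has in-plane neighbours at displacements $(\pm1,0)$ and $(0,\pm1)$. Its neighbours in each adjacent layer are at $(\pm\frac12,\pm\frac12)$. Edges in the surface $z=0$ have weight $\tau$, and all others have weight $t$.

**Excursions.** Cut a path at its visits to the surface. Each piece, or *hop*, is a surface edge or an excursion through $z\ge1$.

Let $G$ be the matrix of weighted sums of non-backtracking walks within $z\ge1$. It converges because $11t<1$. Define $K(\Delta)=t^2\sum G(x,x')$, where $x$ and $x'$ run over the layer-one neighbours of the surface points $0$ and $\Delta$. This bounds the weight of excursions with displacement $\Delta\neq0$, and it has the symmetries of the square.

Let $\mathsf A$ and $\mathsf D$ be the adjacency and degree matrices of the region $z\ge1$. Degrees are 8 in layer one and 12 below it. Extending a non-backtracking walk by one step gives the standard identity
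$$G\,[\,I-t\mathsf A+t^2(\mathsf D-I)\,]=(1-t^2)I.$$

Fourier transform a layer-one row of $G$, with momentum $q$ along $a$ and zero along $b$. Put
$$\gamma=4\cos(q/2),\qquad \beta=1+11t^2-2t(1+\cos q).$$
The layer amplitudes $g_z$ satisfy
$$(\beta-4t^2)g_1-t\gamma g_2=1-t^2,\qquad \beta g_z=t\gamma(g_{z-1}+g_{z+1})\quad(z\ge2).$$
The bounded solution gives
$$\hat K(q)=\sum_\Delta K(\Delta)e^{iq\Delta_a}=\frac{(1-t^2)t^2\gamma^2}{N},\qquad N=\frac{\beta+\omega}2-4t^2,\qquad \omega=\sqrt{\beta^2-4t^2\gamma^2}.$$

At $q=0$ we have $\beta=1024/1369$, $\omega=\sqrt{260032}/1369$ and $N=0.53394\ldots$. Also $N''=t+(t\beta+8t^2)/\omega=0.38509\ldots$. Hence $\hat K(0)<0.19571$, and
$$\kappa_2:=\sum_\Delta K(\Delta)\Delta_a^2=\hat K(0)\Big(\frac12+\frac{N''}{N}\Big)<0.2391.$$
Counting the terms of order $t^2$ and $t^3$ gives $K(0)\ge4t^2+8t^3$ and $\sum_{\Delta_a=0}K(\Delta)\ge8t^2+24t^3$. Therefore
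$$\kappa_0:=\sum_{\Delta\ne0}K(\Delta)<0.1652,\qquad \kappa_1:=\sum_{\Delta_a\ne0}K(\Delta)<0.1304.$$

**Hops.** Hop weights are bounded by $P(\Delta)=K(\Delta)+\tau\mathbf 1[|\Delta|=1]$ for $\Delta\ne0$, with $P(0)=0$. Define
$$j=\sum_\Delta P(\Delta),\qquad\varphi_i=\sum_{\Delta_a\ge i}P(\Delta),\qquad\mu=\sum_{i\ge1}\varphi_i.$$
Using $|n|\le(n^2+2)/3$ for nonzero integers $n$, we find
$$\begin{aligned}j&=4\tau+\kappa_0<0.516,&\varphi_1&=\tau+\kappa_1/2<0.153,\\ \mu&\le\tau+(\kappa_2+2\kappa_1)/6<0.171,\quad&\mu-\varphi_1/2&\le\tau/2+\kappa_2/6+\kappa_1/12<0.095.\end{aligned}$$

The free surface points form two quadrants,
$$F_+=\{a\ge1,\ b\le-1\},\qquad F_-=\{a\le0,\ b\ge1\}.$$
We classify paths by the quadrants they visit.

**Neither quadrant.** The path is a single excursion. A displacement $\Delta$ joins $L$ to $R$ in $(\Delta_a)_+(\Delta_b+1)_+$ ways, where $(x)_+=\max(x,0)$.

Average this count over the symmetries of the square, and put $u=|\Delta_a|$ and $v=|\Delta_b|$. The average is $(2uv+u+v)/8$ if $u,v\ge1$, and $(u+v)/4$ otherwise. Both are at most $(u^2+v^2+1)/6$, by $2uv\le u^2+v^2$ and the integer inequality above. The contribution is at most
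$$T_0:=\sum_{x\in L,\,x'\in R}K(x'-x)\le\frac{2\kappa_2+\kappa_0}6<0.1073.$$

**One quadrant.** The map $(a,b)\mapsto(1-a,-b)$, combined with path reversal, exchanges the two cases. So consider $F_+$.

Suppose the first visit to $F_+$ has $a=i$ and the last has $b=-i'$, where $i,i'\ge1$. Let $\Delta$ be the displacement between these visits. The triple $(i,i',\Delta)$ determines both points. The first and last hops have total weights at most $\varphi_i$ and $\varphi_{i'}$.

If $\Delta=0$, self-avoidance leaves no middle hops, and the contribution is at most $\mu^2$.

If $\Delta\neq0$, the middle hops have weight at most $\sum_{n\ge1}P^{*n}(\Delta)$, where $P^{*n}$ is the $n$-fold convolution. This function has total mass $j/(1-j)$ and is invariant under quarter turns. Since both points lie in $F_+$, the case $i=1$ forces $\Delta_a\ge0$, and the case $i'=1$ forces $\Delta_b\ge0$.

Of the four rotations of a nonzero vector, at most three satisfy a given one of these conditions, and at most two satisfy both. The allowed fraction is thus at most $1-\frac14(\mathbf 1[i=1]+\mathbf 1[i'=1])$. Summing over $i$, $i'$ and both quadrants gives a contribution
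$$T_1\le2\Big[\mu^2+\frac j{1-j}\,\mu\Big(\mu-\frac{\varphi_1}2\Big)\Big]<0.0932.$$

**Both quadrants.** Some hop joins $F_-$ and $F_+$, and it must be an excursion. The reflection $b\mapsto-b$ maps $F_-$ into $L$ and $F_+$ into $R$. Such hops therefore have total weight at most $2T_0$, counting both directions.

From any free surface point, the one-hop weight into $R$ is at most $\varphi_1$. The total weight of continuations to $R$ is hence at most $\varphi_1/(1-j)$, and the same holds for $L$. The contribution is
$$T_2\le2T_0\Big(\frac{\varphi_1}{1-j}\Big)^2<0.0215.$$

Adding the three cases,
$$T\le T_0+T_1+T_2<0.222<0.23.$$
This completes the proof of Lemma 1. ∎
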